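\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\muq}{\overline\mu}
\newcommand{\nablaq}{\overline\nabla}
\newcommand{\rel}{\mathrm{rel}}
\renewcommand{\phi}{\varphi}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Ric}{Ric}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}

\title{Exact worst-case decay rates for non-reversible lifts of diffusions on Riemannian manifolds with boundary}
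\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Langevin dynamics and randomised Hamiltonian Monte Carlo on weighted Riemannian manifolds with locally convex boundary, spectral gap $m$ and Bakry-\'Emery curvature at least $K$. The order of their $L^2$ decay rate is known. We determine the exact worst-case rate, for all $m$ and $K$ and every value of the friction or refresh rate. For convex potentials, optimal tuning gives $(2-\sqrt2)\sqrt m$ for Langevin dynamics and $\sqrt{m/8}$ for randomised Hamiltonian Monte Carlo. For $m$-strongly convex potentials and friction at least $2\sqrt m$, the Gaussian maximises the norm of the Langevin semigroup at every time. The main tool is a comparison theorem, which bounds a damped semigroup that is reversible up to a velocity flip by a damped harmonic oscillator, using only its real spectrum. We also prove the space-time divergence lemma of Eberle and L\"orler without assuming discrete spectrum, with a first-order constant that is optimal in non-negative curvature.
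\end{abstract}

\section{Introduction}

Equipping a reversible diffusion with a velocity can shorten its relaxation time from a diffusive to a ballistic scale. The standard examples are Langevin dynamics and randomised Hamiltonian Monte Carlo (RHMC). Building on \cite{AAMN}, Cao, Lu and Wang \cite{CLW} and Lu and Wang \cite{LW} proved that both decay in $L^2$ at a rate of order $\sqrt m$ if the potential is convex and the overdamped generator has spectral gap $m$. Eberle and L\"orler \cite{EL2} extended this, with explicit constants, to Riemannian manifolds with locally convex boundary and a lower curvature bound.

Later work has generalised the method and lowered the constants. For convex potentials on $\R^d$, Fan, Li and Lu \cite{FLL} obtain the rate $\sqrt m/(2(2+\sqrt2+\sqrt6))\approx0.085\sqrt m$ for Langevin dynamics. On bounded convex domains, Du, Feng and Zhu \cite{DFZ} obtain the rate $(2-\sqrt2)\sqrt m/12$ and the relaxation time $31.8/\sqrt m$. Flow Poincar\'e inequalities \cite{EGHLM} and singular value gaps \cite{EL3} give further routes to the order $\sqrt m$, and results in relative entropy are due to Lu \cite{Lu} and to Borkowski and N\"usken \cite{BN}. These $L^2$ rates are sharp up to a constant factor.

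The purpose of this paper is to find the optimal rate itself, in the setting of \cite{EL2}. Let $K\le m$ be a lower bound on the Bakry-\'Emery curvature and let $\gamma>0$ be the refresh rate or friction. Put
\begin{equation*}
(\theta,\bar\lambda)=(1,\gamma/3)\quad\text{for RHMC},\qquad(\theta,\bar\lambda)=(2,\gamma/2)\quad\text{for Langevin dynamics},
\end{equation*}
and define
\begin{equation}\label{eq:Lambda}
F(\lambda)=\lambda(\gamma-\lambda)+\frac{2(m-K)\lambda}{\theta\gamma-\lambda}\,,\qquad
\Lambda=\max\{\lambda\in(0,\bar\lambda]\colon F(\lambda)\le m\}\,.
\end{equation}
Since $F$ is increasing on $[0,\gamma/2]$, the number $\Lambda$ is either $\bar\lambda$ or the root of a cubic. Write $\norm{\hat P_t}_0$ for the norm of the transition semigroup on mean-zero functions in $L^2$. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation*}
\norm{\hat P_t}_0\le\big(\Lambda t+\sqrt{1+\Lambda^2t^2}\big)e^{-\Lambda t}\qquad\text{for all }t\ge0\,,
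\end{equation*}
and that for no values of $m$, $K$ and $\gamma$ does a larger rate hold on the whole class. For $K=0$, the maximum of $\Lambda$ over $\gamma$ is $(2-\sqrt2)\sqrt m\approx0.586\sqrt m$ for Langevin dynamics and $\sqrt{m/8}$ for RHMC. Both are already optimal among convex potentials on Euclidean spaces. For $K=m$ we obtain a kinetic version of Lichnerowicz' theorem: at every friction, Langevin dynamics decays at least at the rate of the Gaussian with the same curvature.

\medskip
We recall the terminology of \cite{EL1}. The relaxation time is $t_\rel(\hat P)=\inf\{t\ge0\colon\norm{\hat P_t}_0\le e^{-1}\}$. Both processes are second-order lifts of an overdamped Langevin diffusion with relaxation time $2/m$, and every such lift satisfies $t_\rel(\hat P)\ge1/(2\sqrt m)$. A lift is \emph{$C$-optimal} if $t_\rel(\hat P)\le C/(2\sqrt m)$. For $K=-cm\le0$, \cite[Corollary 17]{EL2} gives $C=2(1773\sqrt{1+c/9}+\pi)$ for Langevin dynamics, and the same with $887$ in place of $1773$ for RHMC. We obtain $7.6\sqrt{1+c}$ and $8.5\sqrt{1+c}$, and show that these cannot be lowered below $3.4\sqrt{1+c}$ and $5.6\sqrt{1+c}$.

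\medskip
Our proof uses neither time averages nor a modified norm. Both generators are conjugate to their adjoints by the velocity flip, and both damp odd functions at rate at least $\gamma$. We show that these two properties alone make the semigroup a compression of a family of damped harmonic oscillators. To bound its norm, it then suffices to exclude spectrum from a real interval, which takes two test functions.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:div} sharpens the divergence lemma of \cite{EL2} and is independent of what follows. The comparison theorem is proved in Section~\ref{sec:comp}, and the optimal rates in Section~\ref{sec:rates}. Appendix~\ref{sec:app} identifies the generators.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a complete, connected, oriented Riemannian manifold with possibly empty boundary and outward unit normal $N$. Let $\mu=e^{-U}\nu_M$ be a probability measure, where $U\in C^2(M)$ and $\nu_M$ is the volume measure. Throughout, $m>0$ and $K\in(-\infty,m]$.

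\begin{assu}\label{ass}\mbox{}
\begin{enumerate}[(i)]
\item \textbf{Local convexity.} $\langle\nabla_XX,N\rangle\le0$ for all vector fields $X$ tangent to $\partial M$.
\item \textbf{Lower curvature bound.} $\Ric+\nabla^2U\ge K$.
\item \textbf{Poincar\'e inequality.} $m\int f^2\diff\mu\le\int|\nabla f|^2\diff\mu$ for all $f\in H^{1,2}(\mu)$ with mean zero.
\end{enumerate}
\end{assu}

For $K=-\rho\le0$ this is \cite[Assumption 1]{EL2}. We do not assume discrete spectrum. The operator $L=\Delta-\langle\nabla U,\nabla\rangle$ is essentially self-adjoint on $\mathcal D=\{u\in C_c^\infty(M)\colon\partial_Nu=0\text{ on }\partial M\}$, and its closure satisfies $\dom(L)\subseteq H^{2,2}(\mu)$, see \cite[Corollary 4]{EL2}. The generalised Reilly formula \cite[Lemma 1]{EL2} gives
\begin{equation}\label{eq:reilly}
\norm{\nabla^2u}^2\le\norm{Lu}^2-K\norm{\nabla u}^2
\end{equation}
for $u\in\mathcal D$, and by closure for $u\in\dom(L)$. This forces the spectral gap to be at least $K$, so that $K\le m$ is no restriction. Unlabelled norms and inner products are those of the relevant $L^2$ space, and $L^2_0$ denotes the mean-zero functions. The inverse $G$ of $-L$ on $L^2_0(\mu)$ has norm at most $1/m$.

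Let $\hat\mu$ be the measure on $\T M$ under which $x$ has law $\mu$ and $v$ is standard Gaussian in $\T_xM$. We identify functions on $M$ with functions on $\T M$ that do not depend on $v$, and set
\begin{equation*}
\hat L=\langle v,\nabla_x\rangle-\langle\nabla U,\nabla_v\rangle\,,\qquad L_v=\Delta_v-\langle v,\nabla_v\rangle\,,\qquad Jf(x,v)=f(x,-v)\,.
\end{equation*}
Let $\Pi_0$ and $\Pi_1$ be the projections onto the eigenspaces of $-L_v$ for the eigenvalues $0$ and $1$, and let $\Pi_2=I-\Pi_0-\Pi_1$. A function is \emph{specular} if $f(x,v)=f(x,v-2\langle v,N\rangle N)$ for $x\in\partial M$. RHMC and Langevin dynamics with specular reflection, as in \cite[Section 4.1]{EL2}, have the generators
\begin{equation}\label{eq:gen}
\Lc=\hat L+\gamma(\Pi_0-I)\quad(\theta=1)\qquad\text{and}\qquad\Lc=\hat L+\gamma L_v\quad(\theta=2)
\end{equation}
in $L^2(\hat\mu)$, and we write $\hat P_t=e^{t\Lc}$. The following facts are proved in Appendix~\ref{sec:app}.

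\begin{lemm}\label{lem:gen}
\begin{enumerate}[(i)]
\item $\Lc^*=J\Lc J$.
\item $\Re(f,-\Lc f)\ge\gamma\norm{\Pi_1f}^2+\theta\gamma\norm{\Pi_2f}^2$ for all $f\in\dom(\Lc)$.
\item Every specular $f\in C^2(\T M)$ with $f,\hat Lf,L_vf\in L^2(\hat\mu)$ lies in $\dom(\Lc)$, and $\Lc f$ is given by \eqref{eq:gen}.
\end{enumerate}
\end{lemm}

For $u\in\dom(L)$ let $Du=\langle v,\nabla u\rangle$ and $Qu=\nabla^2u(v,v)-\Delta u$. These lie in the ranges of $\Pi_1$ and $\Pi_2$, with $\norm{Du}=\norm{\nabla u}$ and $\norm{Qu}^2=2\norm{\nabla^2u}^2$. If $u\in\mathcal D$, then $Du$ is specular and $\hat LDu=Lu+Qu$. Hence Lemma~\ref{lem:gen} gives $u,Du\in\dom(\Lc^*)$ and
\begin{equation}\label{eq:test}
\Lc^*u=-Du\,,\qquad\Lc^*Du=-Lu-\gamma Du-Qu\,.
\end{equation}
By \eqref{eq:reilly} and the closedness of $\Lc^*$, this extends to all $u\in\dom(L)$.

\section{The space-time divergence lemma}\label{sec:div}

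Fix $T>0$. Let $\muq$ be the product of Lebesgue measure on $[0,T]$ with $\mu$, and let $\nablaq=(\partial_t,\nabla)$. The function
\begin{equation*}
k(x)=\frac{2\sinh x}{\sinh x-x}\le2+\frac{12}{x^2}
\end{equation*}
is decreasing on $(0,\infty)$.

\begin{theo}[Divergence lemma]\label{thm:div}
Let Assumption~\ref{ass} hold with $K=-\rho\le0$. Every $f\in L^2_0(\muq)$ can be written as $f=\partial_th-Lg$, where $h\in H^{1,2}(\muq)$ and $g\in H^{2,2}(\muq)$ vanish at $t=0$ and $t=T$, $g(t,\cdot)\in\dom(L)$ for almost every $t$, and
\begin{align*}
\norm h^2+\norm{\nabla g}^2&\le\max\Big(\frac{T^2}{\pi^2},\frac2m\Big)\norm f^2\,,\\
\norm{\nablaq h}^2+\norm{\nablaq\nabla g}^2&\le\Big(k(\sqrt m\,T)+\frac{2\rho}m\Big)\norm f^2\,.
\end{align*}
For $\rho=0$, the second constant is optimal for all $m$ and $T$.
\end{theo}

\begin{rema}[Related works]
Under the additional assumption of discrete spectrum, \cite[Theorem 5]{EL2} has the constants $2T^2+43/m$ and $290+991/(mT^2)+43\max(1/m,T^2/\pi^2)\rho$. Other versions appear in \cite{CLW,Lehec,EGHLM}, and an averaging lemma without discrete spectrum in \cite{BS}. The scalar problem below is one Fourier mode of the divergence equation on a planar strip. Its solution is the classical computation of a Cosserat spectrum, see \cite{CCDL} and the references there.
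\end{rema}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
First fix $\omega>0$ and consider $B(h,y)=h'+\omega y$ as a map from $H^1_0(0,T)^2$ to $L^2(0,T)$, where the former carries the norm
\begin{equation*}
\norm{(h,y)}_\omega^2=\norm{h'}^2+\omega^2\norm h^2+\norm{y'}^2+\omega^2\norm y^2\,.
\end{equation*}
Let $\Gamma$ be the inverse of $\omega^2-\partial_t^2$ with Dirichlet conditions. Then $B^*q=(-\Gamma q',\omega\Gamma q)$ and $BB^*q=-(\Gamma q')'+\omega^2\Gamma q$. If $q=\omega^2\phi-\phi''$ with $\phi\in H^2_0(0,T)$, then $\Gamma q=\phi$ and $\Gamma q'=\phi'$, so that $BB^*q=q$. The orthogonal complement of these functions is spanned by $q_+=\cosh\omega s$ and $q_-=\sinh\omega s$, where $s=t-T/2$. From
\begin{equation*}
2\omega\Gamma q_+=\tfrac T2\tanh(\tfrac{\omega T}2)\,q_+-sq_-\,,\qquad2\omega\Gamma q_-=\tfrac T2\coth(\tfrac{\omega T}2)\,q_--sq_+
\end{equation*}
we get $BB^*q_\pm=\frac12(1\mp\omega T/\sinh\omega T)q_\pm$. Thus the least eigenvalue of $BB^*$ is $1/k(\omega T)$. The solution of $B(h,y)=f$ of least norm is $B^*q$ with $q=(BB^*)^{-1}f$, and it satisfies
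\begin{equation}\label{eq:scalar}
\norm{(h,y)}_\omega^2=(f,q)\le k(\omega T)\norm f^2\,,
\end{equation}
with equality for $f=q_+$. The Dirichlet Poincar\'e inequality and $12\le2\pi^2$ give
\begin{equation}\label{eq:scalar0}
\norm h^2+\norm y^2\le\frac{k(\omega T)}{\omega^2+\pi^2/T^2}\norm f^2\le\frac2{\omega^2}\norm f^2\,.
\end{equation}
Moreover, $g=y/\omega=\Gamma q$ satisfies $\norm{g''}\le\norm q\le k(\omega T)\norm f$.

Now suppose that $f(t,\cdot)\in L^2_0(\mu)$ for almost every $t$. By the spectral theorem, $-L$ on $L^2_0(\mu)$ is unitarily equivalent to multiplication by a function $\omega^2\ge m$. We apply the scalar construction in each fibre and obtain $f=\partial_th-Lg$, with
\begin{equation*}
\norm{\nabla g}=\norm y\,,\quad\norm{\partial_t\nabla g}=\norm{\partial_ty}\,,\quad\norm{\nabla h}=\norm{\omega h}\,,\quad\norm{\nabla^2g}^2\le\norm{\omega y}^2+\rho\norm y^2\,,
\end{equation*}
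where the last bound is \eqref{eq:reilly}. The estimates follow from \eqref{eq:scalar} and \eqref{eq:scalar0}. For general $f$, we treat $\bar f(t)=\int f(t,\cdot)\diff\mu$ separately by $h=\int_0^t\bar f$ and $g=0$. This part has the constants $T^2/\pi^2$ and $1$, and is orthogonal to the rest in all norms involved.

Finally, let $M$ be a circle of length $2\pi/\sqrt m$ with $U$ constant. Then \eqref{eq:reilly} is an equality with $K=0$ and the Fourier modes decouple. Equality in \eqref{eq:scalar} for $\omega=\sqrt m$ proves optimality.
\end{proof}

\section{Comparison with a damped oscillator}\label{sec:comp}

Put $a=\gamma/2$. For $\omega\in\R$, the matrix
\begin{equation*}
A_\omega=\begin{pmatrix}0&i\omega\\i\omega&-\gamma\end{pmatrix}
\end{equation*}
generates the damped oscillator $\ddot x+\gamma\dot x+\omega^2x=0$ in its energy norm. Since $(A_\omega+a)^2=\kappa^2I$ with $\kappa^2=a^2-\omega^2$, we have $e^{t(A_\omega+a)}=\cosh(\kappa t)+\kappa^{-1}\sinh(\kappa t)(A_\omega+a)$. This matrix has determinant $1$ and squared Frobenius norm $2+4\sigma^2$, where $\sigma=a|\kappa^{-1}\sinh(\kappa t)|$, read as $at$ if $\kappa=0$. Therefore
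\begin{equation}\label{eq:osc}
\norm{e^{tA_\omega}}=e^{-at}\big(\sigma+\sqrt{1+\sigma^2}\big)\,.
\end{equation}
For $\lambda\in(0,a]$ let $\omega_\lambda=\sqrt{\lambda(\gamma-\lambda)}$, which corresponds to $\kappa=a-\lambda$, and set
\begin{equation*}
\Psi_{\gamma,\lambda}(t)=\norm{e^{tA_{\omega_\lambda}}}\,.
\end{equation*}
By \eqref{eq:osc}, $\norm{e^{tA_\omega}}\le\Psi_{\gamma,\lambda}(t)$ whenever $|\omega|\ge\omega_\lambda$.

\begin{theo}[Comparison theorem]\label{thm:comp}
Let $J$ be a self-adjoint unitary operator on a complex Hilbert space $\Hc$, and let $\Pi_\pm=(I\pm J)/2$. Suppose that $\Lc$ generates a contraction semigroup on $\Hc$ and that
\begin{equation}\label{eq:hyp}
\Lc^*=J\Lc J\,,\qquad\Re(f,-\Lc f)\ge\gamma\norm{\Pi_-f}^2\quad\text{for all }f\in\dom(\Lc)\,.
\end{equation}
If $\lambda\in(0,\gamma/2]$ and the real interval $(-\lambda,0]$ contains no spectrum of $\Lc$, then for all $t\ge0$,
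\begin{align}
\norm{e^{t\Lc}}&\le\Psi_{\gamma,\lambda}(t)\,,\label{eq:comp1}\\
\norm{e^{t\Lc}}&\le\min\Big(\lambda t+\sqrt{1+\lambda^2t^2}\,,\ \frac\gamma{\gamma-2\lambda}\Big)e^{-\lambda t}\,.\label{eq:comp2}
\end{align}
In particular, $\norm{e^{t\Lc}}\le e^{-1}$ for $t\ge2.73/\lambda$.
\end{theo}

\begin{rema}[Related works]
H\'erau, Hitrik and Sj\"ostrand \cite{HHS} used the symmetry in \eqref{eq:hyp} to show that the small eigenvalues of semiclassical Kramers-Fokker-Planck operators are real. The same symmetry is familiar for damped wave equations, see for instance \cite{JLT}. Theorem~\ref{thm:comp} turns it into a bound on the semigroup, which the oscillator shows to be optimal.
\end{rema}

The idea is to rescale the even and odd components of the resolvent so that the damping $\gamma\Pi_-$ is absorbed into the spectral parameter. What remains has non-negative real part, and is therefore a compression of the resolvent of a skew-adjoint operator. We use two classical results, see \cite{AG}. By the Herglotz representation, a holomorphic function $w$ on $\{\Re\eta>0\}$ with $\Re w\ge0$ and $\eta w(\eta)\to c<\infty$ as $\eta\to+\infty$ equals $\int(\eta-i\omega)^{-1}\nu(\diff\omega)$ for a unique positive measure $\nu$ of mass $c$. By Naimark's theorem, a positive operator-valued measure of total mass $I$ is the compression of a projection-valued measure on a larger Hilbert space.

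\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Inner products are linear in the second argument.

\emph{Step 1: Rescaling.} For $\Re\eta>0$ define, with principal branches,
\begin{equation*}
p=\sqrt{\eta^2+a^2}-a\,,\qquad\tau=\frac\eta p=\frac{p+\gamma}\eta\,,\qquad\Theta=\tau^{1/2}\Pi_++\tau^{-1/2}\Pi_-\,.
\end{equation*}
Since $p\notin[-\gamma,0]$, we have $\tau^2=(p+\gamma)/p\notin(-\infty,0]$. As $\tau>0$ for real $\eta$, connectedness gives $\alpha=\arg\tau\in(-\pi/2,\pi/2)$. Let $\mathcal B=-\Lc-\gamma\Pi_-$. By \eqref{eq:hyp}, $\Re(f,\mathcal Bf)\ge0$ and $(Jf,\mathcal Bf)\in\R$ for $f\in\dom(\Lc)$. Because $\Theta(p+\gamma\Pi_-)\Theta=\eta I$, we have
\begin{equation*}
Z(\eta):=\Theta(p-\Lc)\Theta=\eta+\Theta\mathcal B\Theta\,.
\end{equation*}
Now $\Theta^*\Theta^{-1}=\cos\alpha-i\sin\alpha\,J$. Thus, for $f\in\dom(\Lc)$ and $\tilde f=\Theta^{-1}f$,
\begin{equation*}
\Re(\tilde f,\Theta\mathcal B\Theta\tilde f)=\Re\big[\cos\alpha\,(f,\mathcal Bf)+i\sin\alpha\,(Jf,\mathcal Bf)\big]=\cos\alpha\,\Re(f,\mathcal Bf)\ge0\,.
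\end{equation*}
So the closed operator $Z(\eta)$ has real part at least $\Re\eta$, and the same holds for $Z(\eta)^*=JZ(\bar\eta)J$. Hence $Z(\eta)$ is invertible, and
\begin{equation*}
W(\eta)=Z(\eta)^{-1}=\Theta^{-1}(p-\Lc)^{-1}\Theta^{-1}
\end{equation*}
is holomorphic with non-negative real part.

\emph{Step 2: Representation.} As $\eta\to+\infty$, we have $\tau\to1$ and $p(p-\Lc)^{-1}\to I$ strongly, so that $\eta W(\eta)\to I$ strongly. The Herglotz representation and polarisation give a positive operator-valued measure $E$ on $\R$ of total mass $I$ with
\begin{equation*}
W(\eta)=\int\frac{E(\diff\omega)}{\eta-i\omega}=\int\frac{\eta+i\omega}{p(p+\gamma)+\omega^2}\,E(\diff\omega)\,.
\end{equation*}
Since $W(\eta)^*=JW(\bar\eta)J$, uniqueness gives $E(-S)=JE(S)J$ for Borel sets $S$. Thus the blocks $E_{jl}=\Pi_jE\Pi_l$, $j,l\in\{+,-\}$, are even in $\omega$ for $j=l$ and odd for $j\ne l$. Multiplying by $\Theta$ on both sides and using $\tau\eta=p+\gamma$ and $\eta/\tau=p$, we find
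\begin{equation*}
\Pi_j(p-\Lc)^{-1}\Pi_l=\int\frac1{p(p+\gamma)+\omega^2}\begin{pmatrix}p+\gamma&i\omega\\i\omega&p\end{pmatrix}_{jl}E_{jl}(\diff\omega)\qquad\text{for }p>0\,.
\end{equation*}
The integrand is the $(j,l)$ entry of $(p-A_\omega)^{-1}$. Uniqueness of Laplace transforms of bounded continuous functions yields
\begin{equation}\label{eq:repr}
\Pi_je^{t\Lc}\Pi_l=\int(e^{tA_\omega})_{jl}\,E_{jl}(\diff\omega)\,.
\end{equation}

\emph{Step 3: Support.} If $Jf=\pm f$, then
\begin{equation}\label{eq:diag}
(f,W(\eta)f)=\tau^{\mp1}\big(f,(p-\Lc)^{-1}f\big)\,.
\end{equation}
Let $S=\{0<|\omega|<\omega_\lambda\}$ and let $\eta\to i\omega$ with $\omega\in S$. Then $p$ tends to a point $p_0\in(-\lambda,0)$ of the resolvent set, and $\tau$ tends to the imaginary number $i\omega/p_0$. The operator $J(p_0-\Lc)^{-1}$ is self-adjoint, so $(f,(p_0-\Lc)^{-1}f)$ is real. Hence the real part of \eqref{eq:diag}, which is the Poisson integral of $(f,E(\cdot)f)$, tends to zero locally uniformly on $S$. Both diagonal blocks of $E(S)\ge0$ therefore vanish, and so $E(S)=0$. Moreover, since $0$ is in the resolvent set, for $Jf=f$ we have
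\begin{equation*}
(f,E(\{0\})f)=\lim_{\eta\downarrow0}\eta\,(f,W(\eta)f)=\lim_{p\downarrow0}p\,\big(f,(p-\Lc)^{-1}f\big)=0\,.
\end{equation*}

\emph{Step 4: Norm.} By Step 3, in \eqref{eq:repr} we may replace $e^{tA_\omega}$ by $0$ for $\omega\in S$, and $e^{tA_0}=\operatorname{diag}(1,e^{-\gamma t})$ by $e^{-\gamma t}I$. The resulting matrices $X(\omega)$ all have norm at most $\Psi_{\gamma,\lambda}(t)$. Let $\tilde E$ be a Naimark dilation of $E$ on $\mathcal K\supseteq\Hc$. Then $(g,e^{t\Lc}f)$ is the matrix element of $\int X(\omega)\otimes\tilde E(\diff\omega)$ between the vectors $(\Pi_+g,\Pi_-g)$ and $(\Pi_+f,\Pi_-f)$ of $\mathbb C^2\otimes\mathcal K$. These have norms $\norm g$ and $\norm f$, which proves \eqref{eq:comp1}.

For $\kappa=a-\lambda>0$ we have $a/\kappa\ge1$, so $\sigma+\sqrt{1+\sigma^2}\le(a/\kappa)e^{\kappa t}$ in \eqref{eq:osc}. This is the second bound in \eqref{eq:comp2}. The first is \eqref{eq:comp1} with $\gamma$ replaced by $2\lambda$, for which \eqref{eq:hyp} still holds. Finally, $x-\operatorname{arsinh}x\ge1$ for $x\ge2.73$.
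\end{proof}

\section{Optimal lifts and their decay rates}\label{sec:rates}

Let $\Lc$ be either generator in \eqref{eq:gen}, and let $F$ and $\Lambda$ be as in \eqref{eq:Lambda}. The space $L^2_0(\hat\mu)$ is invariant under $\hat P_t$, $\hat P_t^*$ and $J$. Since $\Pi_-\le\Pi_1+\Pi_2$, Lemma~\ref{lem:gen} shows that the restriction of $\Lc$ to this space satisfies \eqref{eq:hyp}.

\begin{theo}[Exact worst-case rate]\label{thm:main}
Let $m>0$, $K\le m$ and $\gamma>0$.
\begin{enumerate}[(i)]
\item Under Assumption~\ref{ass}, the bounds \eqref{eq:comp1} and \eqref{eq:comp2} hold for $\norm{\hat P_t}_0$ with any $\lambda\in(0,\Lambda]$. In particular, $t_\rel(\hat P)\le2.73/\Lambda$.
\item For every $\varepsilon>0$ there is a weighted manifold without boundary satisfying Assumption~\ref{ass}, on which $-L$ has discrete spectrum and spectral gap exactly $m$, such that
\begin{equation*}
\norm{\hat P_t}_0\ge e^{-(\Lambda+\varepsilon)t}\qquad\text{for all }t\ge0\,.
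\end{equation*}
If $K=0$ and discrete spectrum is not required, one can take $M=\R^n$ and $U$ convex.
\item Let $K=m$, and let $\gamma^2\ge4m$ for Langevin dynamics or $\gamma^2\ge9m/2$ for RHMC. Then the Gaussian measure $\mathcal N(0,1/m)$ on $\R$ satisfies $\norm{\hat P_t}_0=\Psi_{\gamma,\Lambda}(t)$ for all $t\ge0$. It thus maximises $\norm{\hat P_t}_0$ under Assumption~\ref{ass} at every time.
\end{enumerate}
\end{theo}

\subsection{The real spectrum}

Part (i) follows from Theorem~\ref{thm:comp} and the next lemma. The test function $DGf_0$ in its proof corresponds to the corrector of Dolbeault, Mouhot and Schmeiser \cite{DMS} in the unshifted form of \cite{FLL}. The decomposition into three components is related to the Schur complement approach of \cite{BFLS}.

\begin{lemm}\label{lem:real}
Under Assumption~\ref{ass}, $\Lc+\lambda$ has a bounded inverse on $L^2_0(\hat\mu)$ for all $\lambda\in[0,\Lambda)$.
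\end{lemm}

\begin{proof}
Suppose not. The operator $J(\Lc+\lambda)$ is real and self-adjoint, so there is a sequence of real unit vectors $f\in\dom(\Lc)\cap L^2_0(\hat\mu)$ along which $(\Lc+\lambda)f\to0$. Write $f_j=\Pi_jf$. Lemma~\ref{lem:gen}(ii) gives
\begin{equation}\label{eq:energy}
(\gamma-\lambda)\norm{f_1}^2+(\theta\gamma-\lambda)\norm{f_2}^2\le\lambda\norm{f_0}^2+o(1)\,.
\end{equation}
Hence $\norm{f_0}$ stays away from zero, and we renormalise so that $\norm{f_0}=1$. Let $u=Gf_0$. Along a subsequence, $(f_0,u)=\norm{Du}^2$ tends to some $s\in[0,1/m]$, and $\norm{f_j}^2$ tends to some $a_j$ for $j=1,2$. Pairing $(\Lc+\lambda)f$ with $u$ and with $Du$, we obtain from \eqref{eq:test}
\begin{equation*}
(f_1,Du)\to\lambda s\,,\qquad(f_2,Qu)\to1-qs\,,\qquad\text{where }q=\lambda(\gamma-\lambda)\le F(\lambda)<m\,.
\end{equation*}
By \eqref{eq:reilly}, $\limsup\norm{Qu}^2\le2(1-Ks)$. The Cauchy-Schwarz inequality therefore gives
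\begin{equation*}
\lambda^2s\le a_1\,,\qquad(1-qs)^2\le2(1-Ks)\,a_2\,.
\end{equation*}
The first inequality and \eqref{eq:energy} imply $(\theta\gamma-\lambda)a_2\le\lambda(1-qs)$. Inserting this into the second and dividing by $1-qs>0$ yields
\begin{equation*}
(\theta\gamma-\lambda)(1-qs)\le2\lambda(1-Ks)\,.
\end{equation*}
This fails at $s=0$ because $3\lambda<\theta\gamma$, and it fails at $s=1/m$ because $F(\lambda)<m$. Both sides are affine in $s$, so it fails on all of $[0,1/m]$, a contradiction.
\end{proof}

\subsection{Extremal examples}

The proof of Lemma~\ref{lem:real} ignores all velocity modes beyond the second. We now construct examples in which the three retained modes decouple from the others as the dimension grows. They are a radial coordinate, its velocity and a normalised kinetic energy.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $\nu=-\lim_{t\to\infty}t^{-1}\log\norm{\hat P_t}_0$. By submultiplicativity, $\norm{\hat P_t}_0\ge e^{-\nu t}$ for all $t$. For (ii) it is thus enough to find examples with $\nu\le\Lambda+\varepsilon$.

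\emph{Step 1: A criterion.} Put $\beta=\sqrt{2(m-K)}$. Consider a sequence of weighted manifolds carrying functions $e_0,e_1,e_2\in\dom(\Lc)\cap L^2_0(\hat\mu)$. Suppose that $-L_ve_j=je_j$, that $\norm{e_0}$ stays away from zero, and that
\begin{equation}\label{eq:three}
\hat Le_0=e_1+o(1)\,,\qquad\hat Le_1=-me_0+\beta e_2+o(1)\,,\qquad\hat Le_2=-\beta e_1+o(1)
\end{equation}
in $L^2(\hat\mu)$. We claim that $\limsup\nu\le\lambda$ whenever $\lambda\in(0,\gamma/2)$ and $F(\lambda)=m$. Indeed, for
\begin{equation*}
f=me_0+\lambda e_1+\frac{\beta\lambda}{\theta\gamma-\lambda}e_2
\end{equation*}
we have $(\Lc+\lambda)f=(m-F(\lambda))e_1+o(1)=o(1)$, while $\norm f\ge m\norm{e_0}$. Suppose that $\nu\ge\lambda'$ along a subsequence, for some $\lambda'\in(\lambda,\gamma/2]$. Then $(-\lambda',0]$ contains no spectrum, and Theorem~\ref{thm:comp} gives $\norm{\hat P_t}_0\le(1+2\lambda't)e^{-\lambda't}$. So $(\Lc+\lambda)^{-1}=-\int_0^\infty e^{\lambda t}\hat P_t\diff t$ is bounded uniformly along the subsequence, a contradiction.

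\emph{Step 2: Warped products.} Let $b=\sqrt{m-K}$ and $\phi(r)=b\arctan(r/\sqrt n)$. Equip $M=\R\times S^n$ with the metric $\diff r^2+e^{2\phi(r)}g_{S^n}$ and the potential $U=mr^2/2+n\phi(r)+\mathrm{const}$. Then $\mu$ is the product of $\mathcal N(0,1/m)$ and the uniform distribution. The tensor $\Ric+\nabla^2U$ has no mixed terms. On radial and spherical unit vectors it equals, respectively,
\begin{equation*}
m-n\phi'^2\ge K\qquad\text{and}\qquad(n-1)e^{-2\phi}-\phi''+mr\phi'\ge(n-1)e^{-\pi b}-b/n\,.
\end{equation*}
The Dirichlet form dominates that of the product metric $\diff r^2+e^{\pi b}g_{S^n}$. Hence the spectrum is discrete and the gap is at least $\min(m,ne^{-\pi b})$. Also $Lr=-mr$. For large $n$, Assumption~\ref{ass} therefore holds and the gap is exactly $m$.

Write $v=v_r\partial_r+w$ with $w$ tangent to the sphere, and set
\begin{equation*}
e_0=r\,,\qquad e_1=v_r\,,\qquad e_2=(|w|^2-n)/\sqrt{2n}\,.
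\end{equation*}
The Hamiltonian flow conserves $e^{2\phi}|w|^2$ and satisfies $\dot v_r=-U'+\phi'|w|^2$. With $\beta_n=\sqrt{2n}\,\phi'=\beta/(1+r^2/n)$, this gives
\begin{equation*}
\hat Le_0=e_1\,,\qquad\hat Le_1=-me_0+\beta_ne_2\,,\qquad\hat Le_2=-\beta_n\frac{|w|^2}n\,e_1\,.
\end{equation*}
Under $\hat\mu$, the variables $r$, $v_r$ and $|w|^2\sim\chi^2_n$ are independent, so \eqref{eq:three} holds. The functions $e_j$ lie in $\dom(\Lc)$ by Lemma~\ref{lem:gen}(iii). This proves the first claim of (ii) if $\Lambda<\gamma/2$ and $F(\Lambda)=m$.

\emph{Step 3: The remaining cases.} For $\mathcal N(0,1/m)$ on $\R$, the span of $\sqrt m\,x$ and $v$ is invariant, and $\Lc$ acts on it by a matrix unitarily equivalent to $A_{\sqrt m}$. If $\Lambda=\gamma/2$, then $\gamma^2/4\le F(\gamma/2)\le m$. The eigenvalues of $A_{\sqrt m}$ then have real part $-\gamma/2$, so $\nu\le\Lambda$. Under the hypotheses of (iii) we have $\Lambda(\gamma-\Lambda)=m$, so $\norm{\hat P_t}_0\ge\Psi_{\gamma,\Lambda}(t)$. Together with (i), this proves (iii).

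The only case left is RHMC with $F(\gamma/3)<m$, that is, $2\gamma^2<9K$. With $m'$ in place of $m$, the equation $F(\lambda)=m$ reads
\begin{equation*}
m'(3\lambda-\gamma)=\lambda\big(2K-(\gamma-\lambda)^2\big)\,.
\end{equation*}
Its solution $m'$ tends to $+\infty$ as $\lambda\downarrow\gamma/3$. Steps 1 and 2 with the parameters $(m',K)$ thus give examples with gap $m'\ge m$ and $\nu\le\gamma/3+\varepsilon$. Taking the product with $\mathcal N(0,1/m)$ makes the gap equal to $m$. It cannot increase $\nu$, since functions of the first factor evolve autonomously.

\emph{Step 4: Euclidean examples.} Let $K=0$. By Step 3 we may assume that $\Lambda<\gamma/2$ and $F(\Lambda)=m$. On $\R^n$ take the convex potential $U=\sqrt n\,\varrho+\mathrm{const}$, where $\varrho=\sqrt{1+|x|^2}$. Compare the law of $|x|$ with the Gamma distribution of shape $n$ and rate $\sqrt n$, which has mean $\sqrt n$ and variance $1$. The relative density is proportional to $e^{-\sqrt n(\varrho-|x|)}$, which is at most $1$ and tends to $e^{-1/2}$ in probability. Hence $|x|-\sqrt n$ is asymptotically standard normal, with bounded moments of all orders.

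By Bonnefont, Joulin and Ma \cite{BJM}, the spectral gap $m_n$ of a spherically symmetric log-concave measure on $\R^n$, $n\ge2$, lies between $(n-1)/\int|x|^2\diff\mu$ and $n/\int|x|^2\diff\mu$. So $m_n\to1$. The functions
\begin{equation*}
e_0=\varrho-\textstyle\int\varrho\diff\mu\,,\qquad e_1=\langle x,v\rangle/\sqrt n\,,\qquad e_2=(|v|^2-n)/\sqrt{2n}
\end{equation*}
satisfy
\begin{equation*}
\hat Le_0=\frac{\langle x,v\rangle}\varrho\,,\qquad\hat Le_1=\sqrt2\,e_2-\Big(\frac{|x|^2}\varrho-\sqrt n\Big)\,,\qquad\hat Le_2=-\sqrt2\,\frac{\langle x,v\rangle}\varrho\,.
\end{equation*}
This is \eqref{eq:three} with $m=1$ and $\beta=\sqrt2$. Dilating $x$ by the factor $\sqrt{m_n/m}$ makes the gap equal to $m$ and multiplies $\hat L$ by $\sqrt{m/m_n}$. After dividing $e_0$ by $\sqrt m$, we obtain \eqref{eq:three} for the given $m$, and Step 1 applies.
\end{proof}

\subsection{Optimality of randomised Hamiltonian Monte Carlo and Langevin dynamics}

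\begin{coro}[Optimal tuning]\label{cor:tuning}
The maximum of $\Lambda$ over $\gamma>0$ is
\begin{equation*}
\begin{cases}2\sqrt{m-K}-\sqrt{2m-4K}&\text{if }K\le m/10\,,\\\sqrt{(m+2K)/3}&\text{if }K\ge m/10\,,\end{cases}
\qquad\text{and}\qquad
\begin{cases}m/\sqrt{8(m-K)}&\text{if }K\le m/2\,,\\\sqrt{K/2}&\text{if }K\ge m/2\,,\end{cases}
\end{equation*}
for Langevin dynamics and RHMC, respectively. For $K=0$, these maxima are attained at $\gamma=(2-1/\sqrt2)\sqrt m$ and $\gamma=5\sqrt{m/8}$.
\end{coro}

\begin{proof}
Fix $\lambda$ and minimise $F(\lambda)$ over all $\gamma$ with $\lambda\le\bar\lambda$. For Langevin dynamics put $y=\gamma-\lambda/2\ge3\lambda/2$, so that $F(\lambda)=\lambda(y+(m-K)/y)-\lambda^2/2$. The minimum is $2\lambda\sqrt{m-K}-\lambda^2/2$ if $9\lambda^2\le4(m-K)$, and $\lambda^2+2(m-K)/3$ otherwise. For RHMC put $y=\gamma-\lambda\ge2\lambda$, so that $F(\lambda)=\lambda(y+2(m-K)/y)$. The minimum is $\lambda\sqrt{8(m-K)}$ if $2\lambda^2\le m-K$, and $2\lambda^2+m-K$ otherwise. In both cases the minimum increases with $\lambda$, and equating it to $m$ gives the claim.
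\end{proof}

\begin{coro}[$C$-optimality]\label{cor:C}
Let $c\ge0$, let Assumption~\ref{ass} hold with $K=-cm$, where $m$ is the spectral gap of $-L$, and let $\gamma=2\sqrt{(1+c)m}$. Then Langevin dynamics is $C$-optimal with $C=7.6\sqrt{1+c}$, and RHMC is $C$-optimal with $C=8.5\sqrt{1+c}$. No choice of $\gamma$ depending only on $m$ and $c$ achieves $C<(2+\sqrt2)\sqrt{1+c}$, respectively $C<4\sqrt2\sqrt{1+c}$, on this whole class.
\end{coro}

\begin{proof}
Put $s=1/(1+c)\in(0,1]$, $\ell=\theta/(2\theta+1)$ and $\lambda=\ell\sqrt{sm}$. Then $\lambda/\gamma=\ell s/2\le1/5$ and
\begin{equation*}
\frac{F(\lambda)}m=\ell(2-\ell s)+\frac{2\ell}{2\theta-\ell s}\,.
\end{equation*}
The right-hand side equals $1$ at $s=0$ and decreases on $[0,1]$, because $(2\theta-\ell s)^2>2$. Hence $\lambda\le\Lambda$, and \eqref{eq:comp2} gives $\norm{\hat P_t}_0\le e^{-\lambda t}/(1-\ell)$. Therefore
\begin{equation*}
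t_\rel(\hat P)\le\frac{1-\log(1-\ell)}\ell\sqrt{\frac{1+c}m}\,,
\end{equation*}
where the first factor is below $3.8$ for $\ell=2/5$ and below $4.25$ for $\ell=1/3$. Conversely, Theorem~\ref{thm:main}(ii) forces $C\ge2\sqrt m/\Lambda$. By Corollary~\ref{cor:tuning}, this is at least $2\sqrt{1+c}+\sqrt{2+4c}$ for Langevin dynamics and at least $2\sqrt{8(1+c)}$ for RHMC.
\end{proof}

\begin{rema}
For the uniform distribution on a smooth convex domain of diameter $d$, one may take $K=0$ and $m=\pi^2/d^2$ by \cite{PW}. The reflected integrated Ornstein-Uhlenbeck process with $\gamma=2\pi/d$ then has relaxation time at most $1.21\,d$, in every dimension.
\end{rema}

\begin{rema}
Theorem~\ref{thm:main} determines the worst-case rate for all parameters, the supremum being taken over all dimensions. It determines the worst-case norm at a fixed time only in the range of part (iii), which also shows that the factor linear in $t$ in \eqref{eq:comp2} cannot be dropped in general. Outside this range, we only show that the worst-case relaxation time lies between $1/\Lambda$ and $2.73/\Lambda$.
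\end{rema}

\appendix
\section{Appendix}\label{sec:app}

We prove Lemma~\ref{lem:gen}.

\subsection{Randomised Hamiltonian Monte Carlo}

As usual for billiards, the reflected Hamiltonian flow is defined for all times outside a null set and preserves $\hat\mu$, see \cite[Chapter 6]{CFS} and \cite[Section 4.1]{EL2}. The velocity flip reverses it. Hence its generator $\hat L$ is skew-adjoint, with $J\hat LJ=-\hat L$. The operator $\gamma(\Pi_0-I)$ is bounded, self-adjoint and commutes with $J$, which gives (i) and (ii). A specular $C^2$ function is absolutely continuous along trajectories, with derivative $\hat Lf$, which gives (iii).

\subsection{Langevin dynamics}

Let $\Cc$ be the space of specular functions in $C^2_c(\T M)$, and let $\Lc_0=\hat L+\gamma L_v$ on $\Cc$. The boundary flux of a specular function vanishes, as in \cite[Lemma 10]{EL2}. So the formal adjoint of $\Lc_0$ is $J\Lc_0J$, and $\Re(\phi,-\Lc_0\phi)=\gamma\norm{\nabla_v\phi}^2$. We show below that $I-\Lc_0$ has dense range; see \cite{Nier} for a general theory of such boundary problems.

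The closure of $\Lc_0$ is then maximal dissipative. By It\^o's formula, the generator $\Lc$ of the process extends $\Lc_0$, so it equals this closure. Likewise $\Lc^*$ extends $J\Lc_0J$, which gives (i). Part (ii) holds on the core $\Cc$, because $-L_v\ge\Pi_1+2\Pi_2$. Part (iii) follows by integrating by parts against $\Cc$, which is also a core for $\Lc^*$.

\emph{Step 1: A local energy identity.} Let $\Vc$ be the Hilbert space with squared norm $\norm f^2+\norm{\nabla_vf}^2$. Let $f\in L^2(\hat\mu)$ be real with compact support, and suppose that the functional $\ell_f(\phi)=(f,\Lc_0\phi)$ on $\Cc$ is bounded in the norm of $\Vc$. We claim that
\begin{equation}\label{eq:local}
f\in\Vc\qquad\text{and}\qquad\ell_f(f)=-\gamma\norm{\nabla_vf}^2\,.
\end{equation}
It suffices to find $f_\varepsilon\in\Cc$ with $f_\varepsilon\to f$ in $\Vc$ and $\ell_{f_\varepsilon}\to\ell_f$ in $\Vc^*$. By a partition of unity on $M$, we may work over one chart. We treat a boundary chart; in an interior chart one omits the reflection.

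Use Fermi coordinates with $x_d\ge0$, and let $w$ be the components of $v$ in an orthonormal frame whose last vector is $\partial_d$. Then
\begin{equation*}
\Lc_0=Y+b(x,w)\cdot\nabla_w+\gamma\Delta_w\,,\qquad Y=\sum_{i,j<d}e_{ij}(x)w_i\partial_j+w_d\partial_d\,,
\end{equation*}
where $b$ is polynomial in $w$. Extend $f$, the operator and the density of $\hat\mu$ so that they are invariant under $(x_d,w_d)\mapsto(-x_d,-w_d)$. The $e_{ij}$ and the density are then locally Lipschitz, and the coefficients of $b$ are locally bounded. Invariant test functions restrict to specular ones, and anti-invariant ones pair to zero. So the hypothesis on $\ell_f$ gives $Yf-\gamma\Delta_wf\in L^2_xH^{-1}_w$ on the doubled chart.

Let $f_\varepsilon$ be the convolution of $f$ with a radial mollifier. It is invariant, so it restricts to an element of $\Cc$. By Friedrichs' commutator lemma, $Yf_\varepsilon-\gamma\Delta_wf_\varepsilon$ converges in $L^2_xH^{-1}_w$. Pair the difference for two values $\varepsilon,\varepsilon'$ with $f_\varepsilon-f_{\varepsilon'}$. Since $Y$ has locally bounded divergence, this shows that $\nabla_wf_\varepsilon$ is Cauchy in $L^2$. Both required convergences follow.

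\emph{Step 2: Removing the cut-off.} Let $f\in L^2(\hat\mu)$ be real and orthogonal to the range of $I-\Lc_0$. For real $\chi\in\Cc$,
\begin{equation*}
\ell_{\chi f}(\phi)=\big(f,\ \chi\phi-\phi\Lc_0\chi-2\gamma\langle\nabla_v\chi,\nabla_v\phi\rangle\big)
\end{equation*}
is bounded on $\Vc$. Applying \eqref{eq:local} to $\chi f$ and integrating by parts in $v$, we get
\begin{equation*}
\norm{\chi f}^2+\gamma\norm{\nabla_v(\chi f)}^2=\int f^2\big(\chi\hat L\chi+\gamma|\nabla_v\chi|^2\big)\diff\hat\mu\,.
\end{equation*}
Take $\chi=\zeta(x)\psi(H/n)$, where $H=U+|v|^2/2$, $\zeta\in C_c^\infty(M)$, and $\psi\in C_c^\infty(\R;[0,1])$ equals $1$ near $0$. Then $|\hat L\chi|\le|v||\nabla\zeta|$ and $\sup|\nabla_v\chi|^2=O(1/n)$. The Gaussian inequality $\norm{|v|\phi}\le C_d\norm\phi_\Vc$ now gives, as $n\to\infty$,
\begin{equation*}
\norm{\zeta f}\le C_{d,\gamma}\norm f\sup|\nabla\zeta|\,.
\end{equation*}
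Since $M$ is complete, we can let $\zeta\to1$ with $\sup|\nabla\zeta|\to0$. Hence $f=0$.\qed

\end{document}
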